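\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cond}{Condition}
\newtheorem*{condJ}{Condition J}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\I}{\mathbf{I}}

\title{An Elementary Proof of the Validity of Wald Intervals\\
Under General Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Aronow and
Samii that Wald intervals for average exposure effects are asymptotically
conservative under local dependence. The proof has three parts: (i) an
identity for the bias of the variance estimator, (ii) one variance inequality,
used twice, and (iii) a test function for Stein's identity that is constant in
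each tail. It uses no central limit theorem, characteristic function or
cumulant, and none of the usual estimates for solutions of Stein's equation.
The original proof relies on a bound involving joint exposure probabilities
that its stated conditions do not imply. We use a weaker requirement, and we
show by example that the statement is false if nothing is required. A small
change to the variance estimator removes the requirement altogether.
\end{abstract}

\section{Introduction}

We study confidence intervals for randomized experiments in which one unit's
treatment may affect the outcomes of others. \citet{as17}, hereafter AS,
estimate the average effect of one exposure relative to another by inverse
probability weighting. They show that the estimator is unbiased and
consistent, and they supply a variance estimator with nonnegative bias. These
results lead to their main theorem, Proposition 6.2: if outcomes and weights
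are bounded, exposures are locally dependent and the variance does not
degenerate, then the Wald interval has at least its nominal coverage in the
limit.

We prove the theorem and the results leading to it from first principles.
Coverage calls only for a lower bound on a probability, so we are free to
replace the indicator of an interval by a smaller function. We choose one that
decreases linearly in both tails. Stein's equation then has a solution that is
exactly constant in each tail, and its regularity needs no estimate. What
remains is one Taylor expansion and a variance inequality that the variance
estimator requires in any case.

The statement needs one correction. The proof in AS takes the summands of the
variance estimator to be uniformly bounded. These summands have joint exposure
probabilities in their denominators, whereas the stated conditions bound only
the marginal probabilities. We make the missing hypothesis explicit, in a
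weaker form, as Condition J. Our theorem thus covers every case to which the
original argument applies. We then give a design that meets all the stated
conditions and in which the nominal 95\% interval has limiting coverage of
about 91\%. Finally, we show that a trimmed variance estimator is valid under
the stated conditions alone. Proofs are collected in the appendix.

\section{Related Literature}

AS obtain normality from Theorem 2.7 of \citet{cs04}, a Berry--Esseen bound
proved by Stein's method and concentration inequalities. Recent work sharpens
such bounds \citep{csz26,janisch26}. Later analyses of experiments under
interference also invoke a dependency graph theorem \citep{hsw22,kpdh24}. The
simplest route that we know in this literature, and the closest to ours, goes
through \citet[Section 3.2]{ross11}. It requires bounds on the first two
derivatives of the solution of Stein's equation over the whole line, for which
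Ross refers to \citet[Lemma 2.4]{cgs11}. It continues with a Taylor expansion
and a term-by-term analysis of a fourth moment. Concentration of the variance
estimator must then be proved separately.

We keep the Taylor expansion, which goes back to \citet{stein72}; see also
\citet{brs89}. Lemma \ref{lem:test} eliminates the derivative bounds, and
Lemma \ref{lem:pairs}, a standard covariance count, does the work of both
variance calculations. The price is that we obtain no uniform rate of
convergence, which the theorem does not assert. Other classical routes to
normality under dependence use cumulants \citep{janson88} or characteristic
functions \citep{tikhomirov80,bolthausen82}. They rest on the moment
convergence theorem or on Fourier analysis, and we need neither. Subtracting a
multiple of a fixed function to make an integral vanish, as we do in Lemma
\ref{lem:test}, is familiar from the du Bois-Reymond lemma. We have not seen
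the choice of linear tails used for this purpose.

The variance estimator is due to \citet{as13,as17}. Our notation, which lists
both sets of potential outcomes in one vector and treats the variance and its
bound as quadratic forms, follows \citet{middleton18} and \citet{hms21}. The
latter also point out that rarely observed pairs of outcomes make such forms
hard to estimate. Section \ref{sec:refine} shows what this does to coverage.

\section{Assignments and Exposures}

Units $i=1,\dots,N$ receive a random treatment vector $\mathbf Z$ with a known
distribution on a finite set. A known mapping gives the exposure
$D_i=f(\mathbf Z,\theta_i)$ of unit $i$, where $\theta_i$ holds its fixed
traits. The assignment is the only source of randomness. Conditions 1--6 are
those of AS, with their numbering, and the first two are assumed throughout.

\begin{cond}[Correct exposure mapping]
All assignments that give unit $i$ the exposure $d$ give it the same potential
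outcome $y_i(d)$.
\end{cond}

\begin{cond}[Observed outcomes]
The observed outcome of unit $i$ is $Y_i=y_i(D_i)$.
\end{cond}

Fix two distinct exposures $d_k$ and $d_l$. A \emph{cell} is a pair $a=(i,d)$
with $d\in\{d_k,d_l\}$. For cells $a$ and $b$, let
\[
I_a=\I(D_i=d),\qquad \pi_a=\E[I_a],\qquad \pi_{ab}=\E[I_aI_b].
\]
We assume $\pi_a>0$, but $\pi_{ab}$ may vanish. Sums over pairs of cells run
over ordered pairs and include $a=b$.

\section{Average Causal Effects}

Put $u_{(i,d_k)}=y_i(d_k)$ and $u_{(i,d_l)}=-y_i(d_l)$. The average causal
effect and its \citet{ht52} estimator are
\[
\tau=\frac1N\sum_a u_a,\qquad
\widehat\tau=\frac1N\sum_a\frac{u_aI_a}{\pi_a}.
\]
The variables $X_a=u_a(I_a/\pi_a-1)$ have mean zero and sum to
$N(\widehat\tau-\tau)$. Hence $\widehat\tau$ is unbiased, and
\begin{equation}\label{eq:var}
\sigma^2:=N^2\Var[\widehat\tau]=\sum_{a,b}\gamma_{ab},\qquad
\gamma_{ab}:=\E[X_aX_b]=u_au_b\Bigl(\frac{\pi_{ab}}{\pi_a\pi_b}-1\Bigr).
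\end{equation}

\section{The Variance Estimator}

AS estimate $\Var[\widehat\tau]$ by $V/N^2$, where
\begin{equation}\label{eq:V}
V=\sum_{a,b}Q_{ab},\qquad
Q_{ab}=\begin{cases}
\gamma_{ab}\,I_aI_b/\pi_{ab} & \text{if }\pi_{ab}>0,\\[2pt]
u_a^2\,I_a/\pi_a & \text{if }\pi_{ab}=0.
\end{cases}
\end{equation}
This is their expression (11). Pairs with the same exposure give their two
Horvitz--Thompson variance estimators when $\pi_{ab}>0$ and their two
corrections $\widehat{A_2}$ when $\pi_{ab}=0$. Pairs with different exposures
give their term $-2\widehat{\mathrm{Cov}}_A$.

\begin{prop}\label{prop:bias}
$\displaystyle \E[V]-\sigma^2=\frac12\sum_{a,b:\,\pi_{ab}=0}(u_a+u_b)^2\ge0.$
\end{prop}

\section{Large-Sample Results}

We now let $N\to\infty$. The design, the exposures and the outcomes may all
change with $N$, but the constants in the conditions may not.

\subsection{Consistency}

\begin{cond}[Boundedness]\label{c:bdd}
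$|u_a|\le c_1$ and $1/\pi_a\le c_2$ for every cell $a$.
\end{cond}

\noindent In particular, $|X_a|\le c_1c_2$ and $|\gamma_{ab}|\le c_1^2c_2^2$.

\begin{cond}[Pairwise dependence]\label{c:pair}
The number of pairs $(i,j)$ for which $D_i$ and $D_j$ are dependent is
$o(N^2)$.
\end{cond}

\begin{prop}\label{prop:cons}
Under Conditions \ref{c:bdd} and \ref{c:pair}, $\widehat\tau-\tau\to0$ in
probability.
\end{prop}

\subsection{Confidence Intervals}

We state local dependence in the dependency graph form that AS use.

\begin{cond}[Local dependence]\label{c:loc}
There is a graph on the units in which each unit is adjacent to itself and to
at most $m$ units in all. The families $(D_i)_{i\in\Gamma_1}$ and
$(D_i)_{i\in\Gamma_2}$ are independent whenever no unit of $\Gamma_1$ is
adjacent to a unit of $\Gamma_2$.
\end{cond}

\begin{cond}[Nondegenerate variance]\label{c:var}
$\sigma^2/N\to c>0$.
\end{cond}

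Write $a\sim b$ if the units of the cells $a$ and $b$ are adjacent. Each cell
has at most $2m$ neighbors, so there are $O(N)$ adjacent pairs. For every
other pair $\pi_{ab}=\pi_a\pi_b$, and thus
\begin{equation}\label{eq:zero}
\gamma_{ab}=Q_{ab}=0\quad\text{unless }a\sim b.
\end{equation}

\begin{condJ}[Joint exposure probabilities]
$\displaystyle M_N:=\sum_{a,b:\,\pi_{ab}>0}\gamma_{ab}^2/\pi_{ab}=o(N^2)$.
\end{condJ}

\noindent The proof in AS uses bounded summands, that is,
$\gamma_{ab}/\pi_{ab}=O(1)$ whenever $\pi_{ab}>0$. This gives $M_N=O(N)$, so
Condition J is weaker. In particular, Condition J adds nothing to Conditions
\ref{c:bdd} and \ref{c:loc} if the former is understood to bound the nonzero
joint probabilities as well. Under those two conditions it is enough that the
smallest nonzero $\pi_{ab}$ be of larger order than $1/N$.

\begin{prop}[Main theorem]\label{prop:main}
Under Conditions \ref{c:bdd}, \ref{c:loc} and \ref{c:var},
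$W=N(\widehat\tau-\tau)/\sigma$ is asymptotically standard normal. If
Condition J also holds, then for $0<\alpha<1$ and the normal quantile
$z=z_{1-\alpha/2}$,
\begin{equation}\label{eq:cover}
\liminf_{N\to\infty}
\Pr\bigl(|\widehat\tau-\tau|\le z\sqrt{V}/N\bigr)\ge1-\alpha,
\end{equation}
where a negative value of $V$ counts as a failure to cover.
\end{prop}

\noindent The proof rests on two lemmas. Let $\phi$ and $\Phi$ denote the
standard normal density and distribution function.

\begin{lemma}\label{lem:pairs}
Under Condition \ref{c:loc}, if each $R_{ab}$ is a function of $(I_a,I_b)$,
then
\[
\Var\Bigl[\sum_{a\sim b}R_{ab}\Bigr]\le16m^2\sum_{a\sim b}\E[R_{ab}^2].
\]
\end{lemma}

\begin{lemma}\label{lem:test}
Let $A$ be an open interval, possibly unbounded, and let $0<p<\int_A\phi$.
There is a function $\psi$ with a bounded Lipschitz derivative such that
\[
\I(w\in A)\ge p+\psi'(w)-w\psi(w)\qquad\text{for all real }w.
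\]
\end{lemma}

\section{Refinements}\label{sec:refine}

This section explains the role of Condition J. The proof of Proposition
\ref{prop:main} does not depend on it.

\subsection{Rare Joint Exposures}

Take $N=2n$ units in $n$ independently randomized couples, with $D_i=Z_i$ and
every potential outcome equal to $1$. A couple receives $(d_k,d_k)$ or
$(d_l,d_l)$ with probability $(1-\varepsilon)/2$ each. It is \emph{split},
receiving $(d_k,d_l)$ or $(d_l,d_k)$, with probability $\varepsilon/2$ each.
(For odd $N$, one more unit assigned by a fair coin changes none of the limits
below.) Put $H(v)=2\Phi(z\sqrt v)-1$, so that $H(1)=1-\alpha$.

\begin{prop}\label{prop:example}
If $\varepsilon\to0$, this design satisfies Conditions 1--6.
\begin{enumerate}
\item[(i)] If $\varepsilon=n^{-2}$, the coverage tends to $H(3/4)<1-\alpha$.
\item[(ii)] If $\varepsilon=\lambda/n$ for a fixed $\lambda>0$, then
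$M_N/N^2\to2/\lambda$, and the coverage tends to a limit below $1-\alpha$.
\end{enumerate}
\end{prop}

\noindent For $\alpha=0.05$ we have $H(3/4)\approx0.91$. By (i), Conditions
1--6 alone do not imply \eqref{eq:cover}. By (ii), Condition J cannot be
relaxed to $M_N\le\delta N^2$ for any fixed $\delta>0$.

\subsection{A Trimmed Variance Estimator}

The remedy is to treat rare pairs as AS treat impossible ones. For $N\ge2$,
call $(a,b)$ \emph{rare} if $\pi_{ab}\le N^{-1/2}\pi_a\pi_b$. Define
$\widetilde V=\sum_{a,b}\widetilde Q_{ab}$ as in \eqref{eq:V}, using the
second formula for rare pairs and the first for all others. If the nonzero
$\pi_{ab}$ are bounded away from zero, then $\widetilde V=V$ for all large
$N$.

\begin{prop}\label{prop:trim}
Under Conditions \ref{c:bdd}, \ref{c:loc} and \ref{c:var} alone,
\eqref{eq:cover} holds with $\widetilde V$ in place of $V$.
\end{prop}

\section{Conclusion}

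The Wald interval is valid because two sums over adjacent pairs concentrate.
The sum of the products $X_aX_b$ has mean $\sigma^2$, and its concentration
makes the estimator approximately normal. The sum of the $Q_{ab}$ has mean at
least $\sigma^2$, and its concentration makes the interval wide enough. One
inequality controls both. Only the second sum has joint probabilities in its
denominators, which is why normality needs no condition on them and coverage
does.

\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{prop:bias}}
If $\pi_{ab}>0$, then $\E[Q_{ab}]=\gamma_{ab}$. If $\pi_{ab}=0$, then
$\E[Q_{ab}]-\gamma_{ab}=u_a^2+u_au_b$. Sum over all pairs, averaging the terms
for $(a,b)$ and $(b,a)$. \qed

\subsection{Proof of Proposition \ref{prop:cons}}
The terms $\gamma_{ab}$ in \eqref{eq:var} are bounded, and only $o(N^2)$ of
them are nonzero. Thus $\Var[\widehat\tau]\to0$, and Chebyshev's inequality
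applies. \qed

\subsection{Proof of Lemma \ref{lem:pairs}}
The terms $R_{ab}$ and $R_{a'b'}$ are independent unless $a'$ or $b'$ is one
of the at most $4m$ cells adjacent to $a$ or $b$. This relation between pairs
is symmetric, and for each $(a,b)$ it holds for at most $2\cdot4m\cdot2m$
adjacent pairs $(a',b')$. Bound each such covariance by
$(\E[R_{ab}^2]+\E[R_{a'b'}^2])/2$ and sum. \qed

\subsection{Proof of Lemma \ref{lem:test}}
Choose a continuous trapezoidal function $h$ of bounded support with
$0\le h(w)\le\I(w\in A)$ and $\int h\phi>p$. For $L>0$, let
\[
g(w)=h(w)-\kappa\max\{1,|w|/L\},
\]
where $\kappa$ is the constant that makes $\int g\phi=0$. As $L\to\infty$,
$\kappa\to\int h\phi$. Fix $L$ so large that $\kappa\ge p$ and $h(w)=0$ for
$|w|\ge L$. Then $g(w)\le\I(w\in A)-p$. Define
\[
\psi(w)=\frac1{\phi(w)}\int_{-\infty}^w g\phi
       =-\frac1{\phi(w)}\int_w^\infty g\phi .
\]
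Since $\phi'(w)=-w\phi(w)$, we have $\psi'(w)-w\psi(w)=g(w)$, which gives the
required inequality. For $w\ge L$,
\[
\psi(w)=\frac{\kappa}{L\phi(w)}\int_w^\infty x\phi(x)\,dx=\frac{\kappa}{L},
\]
and likewise $\psi(w)=-\kappa/L$ for $w\le-L$. So the continuous function
$\psi'$ vanishes for $|w|\ge L$. On $[-L,L]$ it is the sum of the Lipschitz
function $g$ and the continuously differentiable function $w\psi(w)$. Hence it
is bounded and Lipschitz. \qed

\subsection{Proof of Proposition \ref{prop:main}}
Let $B_a=\sum_{b:\,b\sim a}X_b$ and $T=\sum_aX_aB_a=\sum_{a\sim b}X_aX_b$. The
$X_a$ and $B_a$ are uniformly bounded. By \eqref{eq:var} and \eqref{eq:zero},
$\E[T]=\sigma^2$. By Lemma \ref{lem:pairs}, $\Var[T]=O(N)$, so that
$\E|T/\sigma^2-1|=O(N^{-1/2})$.

Fix $A$, $p$ and $\psi$ as in Lemma \ref{lem:test}. The variable $X_a$ has
mean zero and is independent of $W-B_a/\sigma$. Using this fact, then Taylor's
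formula with $\psi'$ Lipschitz, and then the boundedness of $\psi'$, we obtain
\begin{align*}
\E[W\psi(W)]
&=\frac1\sigma\sum_a\E\bigl[X_a\{\psi(W)-\psi(W-B_a/\sigma)\}\bigr]\\
&=\E\bigl[(T/\sigma^2)\,\psi'(W)\bigr]+O(N/\sigma^3)\\
&=\E[\psi'(W)]+O(N^{-1/2}).
\end{align*}
Lemma \ref{lem:test} now gives $\Pr(W\in A)\ge p-O(N^{-1/2})$. Since
$p<\int_A\phi$ was arbitrary,
\begin{equation}\label{eq:lower}
\liminf_{N\to\infty}\Pr(W\in A)\ge\int_A\phi .
\end{equation}
Taking $A=(-\infty,x)$ and $A=(x,\infty)$ shows that $\Pr(W\le x)\to\Phi(x)$.

Now assume Condition J. By \eqref{eq:zero} and Lemma \ref{lem:pairs},
$\Var[V]\le16m^2\{M_N+O(N)\}=o(\sigma^4)$. Fix $0<r<1$. Because
$\E[V]\ge\sigma^2$, Chebyshev's inequality gives $\Pr(V<r^2\sigma^2)\to0$. The
interval covers $\tau$ whenever $V\ge r^2\sigma^2$ and $|W|<rz$. By
\eqref{eq:lower}, the lower limit of its coverage is at least $2\Phi(rz)-1$.
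Let $r\uparrow1$. \qed

\subsection{Proof of Proposition \ref{prop:example}}
Here $\tau=0$ and $\pi_a=1/2$. A split couple contributes $0$ to
$N\widehat\tau$, and any other couple contributes $\pm4$ with equal
probabilities. Thus $\sigma^2=16n(1-\varepsilon)$, and Conditions 1--6 hold
with $m=2$ and $c=8$.

Pairs of cells within one unit contribute $4$ per unit to $V$. For cells of
different units in one couple, $\gamma_{ab}=1-2\varepsilon$, while $\pi_{ab}$
is $(1-\varepsilon)/2$ if the exposures agree and $\varepsilon/2$ if they
differ. Therefore $M_N=8n(1-2\varepsilon)^2/\varepsilon+O(n)$ and, with $K_n$
the number of split couples,
\[
V=8n+4(1-2\varepsilon)
\Bigl(\frac{n-K_n}{1-\varepsilon}+\frac{K_n}{\varepsilon}\Bigr).
\]
Given $K_n=j$ for a fixed $j$, the estimator $V$ is constant and $W$ is
$4/\sigma$ times a sum of $n-j$ independent fair signs. So $W$ is
conditionally asymptotically standard normal.

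In case (i), $\Pr(K_n=0)\to1$, and on this event $V/\sigma^2\to3/4$. In case
(ii), $K_n$ converges in law to a Poisson variable $K$ with mean $\lambda$,
and $V/\sigma^2\to3/4+j/(4\lambda)$ on $\{K_n=j\}$. The coverage therefore
tends to $\E[H(3/4+K/(4\lambda))]$. As $H$ is strictly concave, Jensen's
inequality shows that this is less than $H(1)$. \qed

\subsection{Proof of Proposition \ref{prop:trim}}
Rarity is symmetric in $a$ and $b$, and a rare pair has
$|\gamma_{ab}|\le|u_au_b|$. Hence
\[
\E[\widetilde V]-\sigma^2
=\sum_{(a,b)\text{ rare}}\Bigl(\frac{u_a^2+u_b^2}{2}-\gamma_{ab}\Bigr)\ge0 .
\]
Nonadjacent pairs are not rare, so they have $\widetilde Q_{ab}=0$. For rare
pairs $\widetilde Q_{ab}$ is bounded, and for the others
$\E[\widetilde Q_{ab}^2]=\gamma_{ab}^2/\pi_{ab}=O(N^{1/2})$. Lemma
\ref{lem:pairs} gives $\Var[\widetilde V]=O(N^{3/2})=o(\sigma^4)$. The last
paragraph of the proof of Proposition \ref{prop:main} now applies to
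$\widetilde V$. \qed

\end{document}
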